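# On the Approximability of Minimum Well-Separated Pair Decompositions

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine when minWSPD, the problem of computing a well-separated pair decomposition with the fewest pairs, has a polynomial-time approximation scheme (PTAS). For every fixed separation $1/\varepsilon$, there is a PTAS in every fixed Euclidean or doubling dimension. In the plane, there is a PTAS even when $\varepsilon$ is part of the input. Both schemes keep the separation exactly, and both work for covers and for partitions.

When $\varepsilon$ is part of the input, the plane is the limit. In $\mathbb R^3$, every approximation ratio below $10/9$ is NP-hard. In doubling metrics, the known ratio $2^{O(\dim)}$ is optimal up to the constant in the exponent.

## 1. Introduction

Let $P$ be a set of $n$ points in a metric space, and let $\varepsilon\in(0,1]$. Two disjoint sets $X,Y\subseteq P$ form a *$\frac1\varepsilon$-separated pair* if

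$$\max\bigl(\nabla(X),\nabla(Y)\bigr)\le \varepsilon\, d(X,Y),$$

where $\nabla$ denotes the diameter and $d(X,Y)$ is the smallest distance between the two sets. A *well-separated pair decomposition* (WSPD) is a collection of such pairs in which every two points of $P$ lie on opposite sides of some pair. Callahan and Kosaraju [CK95] introduced it, and showed that $O(n/\varepsilon^d)$ pairs suffice in $\mathbb R^d$. Spanners, distance oracles and $n$-body algorithms built on a WSPD pay for each of its pairs.

**Minimum-size WSPDs.** Buchin et al. [BCH+26] initiated the study of the following problem.

**Problem 1.1 (minWSPD).** Given $P$ and $\varepsilon$, find a $\frac1\varepsilon$-WSPD of $P$ with the fewest pairs. In the *cover* version, two points may be separated by several pairs. In the *partition* version, they must be separated by exactly one.

They gave a $2^{O(\dim)}$-approximation in doubling dimension $\dim$ and a PTAS for covers on the line, and proved NP-hardness in the plane. They asked whether there is a PTAS in $\mathbb R^d$ for $d\ge2$.

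**The cost of keeping the separation.** Da Fonseca [Fon26a] gave a bicriteria scheme for covers. It outputs at most $1+\delta$ times the optimal number of pairs, but these pairs are only $\frac1{(1+\delta)\varepsilon}$-separated. The slack allows points to be rounded, which makes local subproblems finite. Without slack, an arbitrarily small perturbation can change the optimum, and a small region may contain exponentially many maximal pairs. That paper explicitly leaves the question of Buchin et al. open.

### 1.1. Our contributions

We answer the question in every dimension. All results hold for both versions of the problem.

**(I) A PTAS for every fixed separation.** In doubling metrics, a $(1+\delta)$-approximation can be computed in time $2^{\beta\varepsilon^{-O(\dim)}}n^{\beta}$, where $\beta$ depends only on $\dim$ and $\delta$ (Theorem 4.3). The reason is that almost every local subproblem consists of a bounded number of points and one tight cluster, and such a subproblem can be solved exactly.

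**(II) A PTAS in the plane for arbitrary separation.** In $\mathbb R^2$, the running time can be made independent of $\varepsilon$ (Theorem 5.5). Here we solve *every* local subproblem exactly. Viewed from a separating line, all the diameter and distance constraints become constraints on convex polygons, and a single rotating sweep checks them all.

**(III) Matching hardness.** Suppose that $\varepsilon$ is part of the input. In doubling metrics, the ratio $2^{\alpha\dim}$ is NP-hard for some constant $\alpha>0$ (Theorem 6.2). In $\mathbb R^3$, every ratio below $10/9$ is NP-hard (Theorem 6.6). Moreover, under the exponential time hypothesis (ETH), the running time in (I) must be exponential in a power of $1/\varepsilon$.

| Space | $\varepsilon$ | Previous ratio, exact separation | This paper |
|---|---|---|---|
| $\mathbb R^d$, doubling | fixed | $2^{O(\dim)}$ [BCH+26] | PTAS |
| $\mathbb R$ | input | PTAS for covers, $10$ for partitions [BCH+26] | PTAS for both |
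| $\mathbb R^2$ | input | $40$ for covers, $529$ for partitions, for small $\varepsilon$ [Fon26b] | PTAS |
| $\mathbb R^d$, $d\ge3$ | input | $2^{O(d)}$ [BCH+26] | hard below $10/9$ |
| doubling | input | $2^{O(\dim)}$ [BCH+26] | $2^{\Omega(\dim)}$-hard |

**Comparison to previous work.** Section 3 combines shifting [HM85] with ball carving, as in [GKL03]. Shifting over scales was already applied to minWSPD in [Fon26a], and an earlier bicriteria approximation appears in [HRR25]. The main new algorithmic ingredients are the exact local algorithms and the charging argument of Section 4. Our hardness results show that the relaxation in [Fon26a], whose running time does not depend on $\varepsilon$, is unavoidable for $d\geq3$.

Capoyleas, Rote and Woeginger [CRW91] solved planar diameter clustering with a fixed number of clusters by separating the clusters with lines. This does not apply here, since the sides of different pairs may have to overlap. Our sweep uses the standard lifting map and rotating calipers, and it counts points in polygons in the spirit of [EORW92].

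Two ideas in Section 6 come from [BCH+26]: a distant point turns minWSPD into clustering, and many copies of an instance amplify its cost. Encoding graphs by distances very close to $1$ is familiar from clique problems on unit balls [AH08, BBB+21].

**Paper organization.** Section 2 sets up notation, and Section 3 reduces the problem to local subproblems. Sections 4 and 5 present the two schemes. Section 6 proves the hardness results, and Section 7 lists open problems.

## 2. Preliminaries

### 2.1. Metrics and pairs

An *edge* is a set of two distinct points of $P$, and its *length* is their distance. A *pair* $\{X,Y\}$ consists of two disjoint nonempty subsets of $P$, its *sides*. It *covers* the edges $X\otimes Y=\{xy \mid x\in X,\ y\in Y\}$. "Separated" always means $\frac1\varepsilon$-separated. Shrinking the sides of a separated pair keeps it separated, and its edges have lengths in $[D,3D]$, where $D=d(X,Y)$.

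In Sections 2–5 we fix one version of the problem. An edge is *properly covered* if it is covered at least once (cover version) or exactly once (partition version). We write $\mathrm{opt}$ for the optimum, and assume $n\ge2$ and $\delta\in(0,1)$.

A metric has *doubling dimension* at most $\dim\geq1$ if every ball can be covered by $2^{\dim}$ balls of half the radius. Subsets of $\mathbb R^d$ have $\dim=O(d)$. We use the standard *packing bound*: for $R\ge r$, a set of diameter at most $R$ with pairwise distances at least $r$ has $(2R/r)^{O(\dim)}$ points.

Inputs are rational. Running times omit a factor polynomial in their bit length.

### 2.2. Cells and atoms

We greedily compute nested sets $N_i\supseteq N_{i+1}$, for $i\in\mathbb Z$, with $N_i=P$ for small $i$. The points of $N_i$ have pairwise distances at least $2^i$. Each of them has a *parent* in $N_{i+1}$ at distance less than $2^{i+1}$, and a point of $N_{i+1}$ is its own parent. Let $\pi_i(x)$ be the ancestor of $x\in P$ in $N_i$. Then $d(x,\pi_i(x))<2^{i+1}$.

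An *$i$-cell* is the set of all points with a given ancestor in $N_i$, called its *center*. It has diameter less than $4\cdot2^i$. Cells of different levels are nested or disjoint.

**Definition 2.1.** The *level* of an edge $xy$ is the largest $i$ with $d(\pi_i(x),\pi_i(y))\ge 2^{i+4}/\varepsilon$. The *atom* of $xy$ is the pair formed by the $i$-cells of $x$ and $y$.

Applying the triangle inequality at levels $i$ and $i+1$, an edge of level $i$ satisfies

$$12\cdot2^i/\varepsilon<d(x,y)<40\cdot 2^i/\varepsilon. \tag{2.1}$$

All edges covered by an atom have the same ancestors from level $i$ upward, so they have the same level and the same atom. By (2.1), atoms are separated. Thus the atoms form a partition WSPD. It is a variant of the net-tree WSPD [HM06], and the next lemma is essentially its analysis in [BCH+26].

**Lemma 2.2.** *There is a number $c=2^{O(\dim)}$ such that the following hold.*

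(A) *The levels of the edges of a separated pair lie among four consecutive integers.*

(B) *The edges of a separated pair can be partitioned into at most $c$ separated pairs, each contained in an atom.*

(C) $\mathrm{opt}\ge n/(2c)$.

*Proof.* Let $\{X,Y\}$ be separated, with $D=d(X,Y)$. By (2.1), the level $i$ of any of its edges satisfies $\varepsilon D/40<2^i<\varepsilon D/4$. This proves (A).

For such an $i$, each side has diameter less than $40\cdot2^i$, so it meets $2^{O(\dim)}$ $i$-cells. The nonempty pairs $\{X\cap U,Y\cap V\}$, where $\{U,V\}$ is an atom, give (B).

By (B), there are at most $c\cdot \mathrm{opt}$ atoms. By the Graham–Pollak theorem [GP71], every partition of the edges of $K_n$ into bicliques has at least $n-1\geq n/2$ parts. This gives (C). ∎

## 3. Reduction to small groups

### 3.1. The construction

Let $h=2^g\ge64$ be a parameter, and let $s,s'\in\{0,\dots,h-1\}$ be two *shifts*. A *band* is a set of levels $\{j-h+1,\dots,j\}$ with $j\equiv s \pmod h$.

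Consider the band with top level $j$. Fix an order on $N_{j+g}$, and put $\rho=(2h+s')2^j$. Assign each $j$-cell to the first point of $N_{j+g}$ within distance $\rho$ of its center. Such a point exists, since $\rho\ge 2^{j+g+1}$. The union of the cells assigned to one point is a *block*. Blocks have diameter at most $7h2^j$.

**Definition 3.1.** A *group* $G$ is specified by a band and two of its blocks $A,B$, possibly equal. It consists of the atoms whose level is in the band and that have one side in $A$ and the other in $B$. We consider only nonempty groups. The *edges* of $G$ are those covered by its atoms, and its *fine cells* are the $(j-h+1)$-cells contained in $A\cup B$.

A *solution* of $G$ is a set of separated pairs that properly covers the edges of $G$ and covers no other edge. The smallest size of a solution is $\mathrm{opt}(G)$.

The union of solutions of all the groups is a WSPD of the required kind.

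By the packing bound, a group has at most $\kappa=2^{O(h\dim)}$ fine cells. Each of its atoms is a union of products of two fine cells, and atoms share no edges. Hence a group has at most $\kappa^2$ atoms, and $\mathrm{opt}(G)\le\kappa^2$. *This bound does not depend on $\varepsilon$.*

### 3.2. Analysis

**Lemma 3.2.** *For a suitable $h=2^{O(\dim)}/\delta$, some choice of the shifts satisfies $\sum_G \mathrm{opt}(G)\le(1+\delta/2)\,\mathrm{opt}$.*

*Proof.* Choose $s,s'$ uniformly and independently. Call a pair $\{X,Y\}$ of an optimal WSPD *cut* if its edges belong to more than one group. By Lemma 2.2(A), its edges meet two bands with probability at most $3/h$.

Condition on a value of $s$ for which they lie in one band, with top level $j$. By (2.1), $\nabla(X)<40\cdot2^j$. So the set $S$ of centers of the $j$-cells meeting $X$ has diameter at most $44\cdot 2^j$.

Suppose that $X$ meets two blocks. Then the first $z\in N_{j+g}$ within distance $\rho$ of some point of $S$ is not within distance $\rho$ of all of $S$. Therefore

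$$d(z,S)\le\rho<d(z,S)+44\cdot2^j .$$

For each $z$, at most $44$ values of $s'$ satisfy this. Only points $z$ with $d(z,S)\le3h2^j$ are relevant, and there are $2^{O(\dim)}$ of them. The same argument applies to $Y$. Thus the pair is cut with probability $2^{O(\dim)}/h$.

Replace every cut pair by its at most $c$ pieces from Lemma 2.2(B). This does not change how often any edge is covered, and now every pair lies within one group. The expected number of pairs is at most $(1+c\,2^{O(\dim)}/h)\,\mathrm{opt}$. ∎

From now on, $h$ is as in Lemma 3.2, so $h$ and $\kappa$ depend only on $\dim$ and $\delta$. Our algorithms try all $h^2$ choices of shifts and keep the smallest output.

## 4. A PTAS in doubling metrics

### 4.1. Easy and hard groups

Let $K$ be a threshold, to be chosen below. A cell is *heavy* if it has more than $K$ points. Consider a group whose fine cells have level $i$, and let $r=2^i$. Its *core* $C$ is the union of its heavy fine cells. The group is *easy* if its core is empty or $\nabla(C)\le12r$. Otherwise it is *hard*.

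**Lemma 4.1.** *An easy group can be solved optimally in time $2^{O(\kappa^3K)}n^{O(\kappa^2)}$.*

*Proof.* Let $L=(A\cup B)\setminus C$, so $|L|\le\kappa K$. Let $\{X_a,Y_a\}$, for $a\in[k]=\{1,\dots,k\}$, be an optimal solution, where $k\le\kappa^2$. By (2.1), every edge of the group is longer than $12r/\varepsilon\geq\nabla(C)$. So no pair has core points on both sides, and we may assume that $Y_a\subseteq L$ for all $a$.

We guess $k$, the sets $X'_a=X_a\cap L$ and $Y_a$, and the distances $t_a=d(X_a,Y_a)>12r/\varepsilon$. There are at most $\kappa^2(3^{\kappa K}n^2)^{\kappa^2}$ guesses. For each guess, we check that:

- $\nabla(X_a'),\nabla(Y_a)\le\varepsilon t_a$ and $d(X'_a,Y_a)\ge t_a$, for all $a$;
- among the edges inside $L$, those of the group are properly covered, and the others are not covered.

It remains to choose, for each $p\in C$, the set $S(p)\subseteq[k]$ of indices $a$ with $p\in X_a$. We require the following.

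- For $a\in S(p)$, we have $d(p,Y_a)\ge t_a$, and $d(p,x)\le\varepsilon t_a$ for all $x\in X'_a$.
- For $y\in L$, the pairs with $a\in S(p)$ and $y\in Y_a$ cover $py$ properly if it is an edge of the group, and do not cover it otherwise.

The only remaining constraint is $d(p,p')\le\varepsilon t_a$ for core points $p,p'\in X_a$. It holds automatically, since $\nabla(C)\le12r<\varepsilon t_a$. So the choices for different core points are independent, and we try all $2^k$ sets for each point.

Every successful guess gives a solution with at most $k$ pairs, and the correct guess succeeds. ∎

**Lemma 4.2.** *For a suitable $K=O_{\dim,\delta}(\varepsilon^{-O(\dim)})$, and any shifts, the hard groups contain at most $(\delta/2)\,\mathrm{opt}$ atoms in total.*

*Proof.* Consider the heavy cells of all levels. The inclusion-minimal ones are disjoint. Pick one point from each of them, to get a set $Z$. Then $|Z|\le n/K$, and every heavy cell contains a point of $Z$. By [HM06], $Z$ has a $2$-WSPD $\mathcal Z$ with $2^{O(\dim)}|Z|$ pairs.

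Put $\Gamma=2^h(14h+40/\varepsilon)$. By (2.1) and the bound on the diameter of blocks, every group satisfies $\nabla(A\cup B)\le\Gamma r$.

A hard group has two core points at distance more than $12r$. Fine cells have diameter less than $4r$, so the fine cells of these two points contain points $x,y\in Z$ with

$$4r<d(x,y)\le\Gamma r .$$

Charge the group to a pair of $\mathcal Z$ that covers $xy$.

Fix $\{X,Y\}\in\mathcal Z$ and a point $x_0\in X$, and let $D=d(X,Y)$. The edges of this pair have lengths in $[D,2D]$. So a group charged to it has $D/\Gamma\le r<D/2$, which leaves $O(\log\Gamma)$ possible values of $r$.

For each such value, the fine cells of all groups charged to $\{X,Y\}$ lie within distance $\Gamma r+D/2\le2\Gamma r$ of $x_0$. There are $\Gamma^{O(\dim)}$ such cells. The atoms of these groups are edge-disjoint unions of products of these cells, so their number is also $\Gamma^{O(\dim)}$.

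Altogether, the hard groups contain $\Gamma^{O(\dim)}n/K$ atoms. For $K=\Gamma^{O(\dim)}c/\delta$, this is at most $\delta n/(4c)$. By Lemma 2.2(C), that is at most $(\delta/2)\,\mathrm{opt}$. ∎

### 4.2. The result

**Theorem 4.3.** *Given $n$ points in a metric of doubling dimension $\dim$, and parameters $\varepsilon\in(0,1]$ and $\delta\in(0,1)$, one can compute a $\frac1\varepsilon$-WSPD with at most $(1+\delta)\,\mathrm{opt}$ pairs in time $2^{\beta\varepsilon^{-O(\dim)}}n^\beta$. Here $\beta$ depends only on $\dim$ and $\delta$. This holds both for covers and for partitions.*

*Proof.* Solve the easy groups by Lemma 4.1, and output the atoms of the hard groups. The size bound follows from Lemmas 3.2 and 4.2. ∎

## 5. A PTAS in the plane

When $\varepsilon$ is small, the two blocks of a group are separated by a line. We show that every such group can be solved exactly.

### 5.1. Preliminaries

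Let $A$ and $B$ be planar point sets that are strictly separated by a line. After perturbing the line and applying a similarity, we may assume that it is the $x$-axis, and that no line through two points of $A\cup B$ is horizontal. For distinct $p,q\in A\cup B$, let $w_{pq}$ be the point where the line $pq$ meets the $x$-axis. We call these the *test points*. Write $d_{\max}(w,X)=\max_{x\in X}d(w,x)$.

**Lemma 5.1.** *Let $X\subseteq A$ and $Y\subseteq B$ be nonempty, and let $t>0$. Then $\nabla(X),\nabla(Y)\le\varepsilon t$ and $d(X,Y)\ge t$ if and only if every test point $w$ satisfies*

$$d_{\max}(w,X)-d(w,X)\le\varepsilon t,\qquad d_{\max}(w,Y)-d(w,Y)\le\varepsilon t,\qquad d(w,X)+d(w,Y)\ge t. \tag{5.1}$$

*Proof.* Necessity follows from the triangle inequality. For sufficiency, take $w=w_{pq}$. If $p$ and $q$ are on the same side of the axis, then $d(p,q)=|d(w,p)-d(w,q)|$. If they are on opposite sides, then $d(p,q)=d(w,p)+d(w,q)$. ∎

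**Lifting.** For $p=(p_1,p_2)$, let $\hat p=(p_1,\ p_1^2+p_2^2)$. For $w=(s,0)$, we have

$$d(w,p)^2=s^2+\langle(-2s,1),\hat p\rangle .$$

Hence $d(w,X)$ and $d_{\max}(w,X)$ are determined by the extreme points of $\mathrm{conv}(\hat X)$ in the two opposite directions $\pm(-2s,1)$.

Let $\Theta$ be the set of directions consisting of these two directions for every test point, both normals of every line through two lifted points, and the four axis directions. List them counterclockwise as $\theta_1,\dots,\theta_{2m}$, with indices modulo $2m$. Then $\theta_{j+m}=-\theta_j$.

Let $\mathcal L$ be the set of lines through a lifted point with normal in $\Theta$. Let $\mathcal V$ be the set of intersection points of nonparallel lines of $\mathcal L$. All these sets have polynomial size.

**Polygons as walks.** A *walk* is a cyclic sequence $v_1,\dots,v_{2m}\in\mathcal V$ in which each $v_j-v_{j-1}$ is a nonnegative multiple of $\theta_j$ rotated counterclockwise by $90^\circ$. Its *polygon* is $Q=\mathrm{conv}\{v_1,\dots,v_{2m}\}$, which may be a segment or a point. Its *halfplanes* are

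$$H_j=\{u\mid\langle u,\theta_j\rangle\le\langle v_j,\theta_j\rangle\}.$$

The vertex $v_j$ is extreme in $Q$ in all directions from $\theta_j$ to $\theta_{j+1}$, and so $Q=\bigcap_jH_j$. Conversely, a convex polygon with vertices in $\mathcal V$ and edge normals in $\Theta$ has a walk: let $v_j$ be its extreme point in the directions strictly between $\theta_j$ and $\theta_{j+1}$.

Below, $[\cdot]$ applied to a statement denotes its indicator.

**Lemma 5.2.** *For every point $u$, we have $[u\notin Q]=\sum_j[u\in H_{j-1}\setminus H_j]$.*

*Proof.* The vectors $\theta$ with $\langle u,\theta\rangle>\max_{v\in Q}\langle v,\theta\rangle$ form a convex cone, which contains no two opposite vectors. So the indices $j$ with $u\notin H_j$ form a cyclic interval that omits at least one index. This interval is nonempty exactly when $u\notin Q$, and the sum counts its first element. ∎

**Lemma 5.3.** *Let $Q_a$, for $a\in T$, be polygons of walks with halfplanes $H_{a,j}$. Let $Q$ be the polygon of another walk, with vertices $v_j$ and halfplanes $H_j$. Call an index $j$* tight *if $H_j=H_{a,j}$ for some $a\in T$. Then $Q=\bigcap_{a\in T}Q_a$ if and only if:*

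(i) *$H_j\subseteq H_{a,j}$ for all $a$ and $j$;*

(ii) *$j$ is tight whenever $v_j\ne v_{j-1}$;*

(iii) *the directions of some set of at most four tight indices positively span the plane.*

*Proof.* Assume (i)–(iii). By (i), $Q\subseteq\bigcap_a Q_a$. Given $j$, let $j'\le j<j''$ be cyclically consecutive tight indices. By (iii), the angle from $\theta_{j'}$ to $\theta_{j''}$ is less than $\pi$. By (ii), the boundaries of $H_{j'}$, $H_j$ and $H_{j''}$ all pass through $v_j$. Thus $H_j\supseteq H_{j'}\cap H_{j''}\supseteq\bigcap_a Q_a$. Intersecting over all $j$ gives equality.

Conversely, assume $Q=\bigcap_{a,j}H_{a,j}$. Then (i) is immediate. Let $u$ be a point of $Q$ that is extreme in a direction $\theta$. By linear programming duality, $\theta$ is a nonnegative combination of the normals of those $H_{a,j}$ whose boundary contains $u$. The corresponding indices $j$ are tight. So the tight directions positively span the plane, and by Steinitz's theorem at most four of them do. This is (iii).

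If $v_j\neq v_{j-1}$, take $\theta=\theta_j$, and let $u$ be the midpoint of $v_{j-1}v_j$. Every constraint whose boundary contains $u$ has normal $\pm\theta_j$, so one of them has normal $\theta_j$. This is (ii). ∎

### 5.2. The dynamic program

Given pairs $\{X_a,Y_a\}$, for $a\in[k]$, the *type* of a point $p$ is $S(p)=\{a\mid p\in X_a\cup Y_a\}$.

**Lemma 5.4.** *Let $A$ and $B$ be as above, with at most $n$ points in total. For each $p\in A\cup B$, let $\mathcal F_p$ be a family of subsets of $[k]$ that is closed under supersets. In time $n^{O(2^k)}$, one can find $k$ separated pairs $\{X_a,Y_a\}$, with $X_a\subseteq A$ and $Y_a\subseteq B$, such that $S(p)\in\mathcal F_p$ for all $p$, or report that none exist.*

*Proof.* We guess the distances $t_a=d(X_a,Y_a)$. We describe how the sets $X_a$ are handled. The sets $Y_a$ are handled simultaneously, in the same way.

*Representation.* For each $a$, we look for a walk with vertices in $\hat A$. If $Q_a$ is its polygon, we put $X_a=\{p\in A\mid \hat p\in Q_a\}$. Then $Q_a=\mathrm{conv}(\hat X_a)$, so the quantities in (5.1) can be read from the walk. We require (5.1) for all $a$ and all test points, with $t=t_a$. By Lemma 5.1, the resulting pairs are separated.

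This representation loses no solution. Starting from any solution, take the convex hulls of its lifted sides. This can only add points to the sides, so types only grow, and the quantities in (5.1) do not change.

*Intersections.* For each $T\subseteq[k]$ with $|T|\ge2$, we guess whether $Q_T=\bigcap_{a\in T}Q_a$ is empty.

- If it is empty, then by Helly's theorem at most three of the halfplanes $H_{a,j}$, with $a\in T$, have empty intersection. We guess these halfplanes and their indices, and require the walks to agree with the guess.
- Otherwise, $Q_T$ has a walk, since it is cut out by lines of $\mathcal L$. We look for this walk as well. We guess the indices in Lemma 5.3(iii), require them to be tight, and require conditions (i) and (ii).

There are $n^{O(2^k)}$ guesses. Whenever the requirements are met, every $Q_T$ is represented correctly. For $T=\{a\}$ we put $Q_T=Q_a$, and $Q_\emptyset$ is the whole plane.

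*Cost.* Every Boolean function is a multilinear polynomial with integer coefficients. So, for $p\in A$, there are integers $\alpha_{p,T}$ with

$$[S(p)\notin\mathcal F_p]=\sum_{T\subseteq[k]}\alpha_{p,T}\prod_{a\in T}[\hat p\in Q_a]=\sum_{T\subseteq[k]}\alpha_{p,T}\,[\hat p\in Q_T].$$

Sum this over all points, and apply Lemma 5.2 to each nonempty $Q_T$ with $T\ne\emptyset$. The number of points with $S(p)\notin\mathcal F_p$ becomes a constant plus a sum over $j$. The $j$th term depends only on the vertices $v_{j-1},v_j$ of the walks.

*The sweep.* For $j=0,\dots,m$, a *state* at step $j$ lists the vertices $v_j$ and $v_{j+m}$ of all the walks, of which there are at most $2^{k+1}$. There are $n^{O(2^k)}$ states. Each requirement and each cost term involves only one state or two consecutive states. In particular, the test (5.1) at a point $w$ involves two opposite directions, which belong to the same step. The walks close up exactly when state $m$ is state $0$ with its two halves exchanged.

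For each initial state, we minimize the cost by a shortest-path computation in an acyclic graph. The desired pairs exist if and only if the minimum, over all guesses and initial states, is zero. ∎

### 5.3. The result

**Theorem 5.5.** *For every fixed $\delta\in(0,1)$, the following can be done in polynomial time. Given $P\subset\mathbb R^2$ and $\varepsilon\in(0,1]$, compute a $\frac1\varepsilon$-WSPD of $P$ with at most $(1+\delta)\,\mathrm{opt}$ pairs. This holds both for covers and for partitions.*

*Proof.* If $\varepsilon>2^{-h}/h$, use Theorem 4.3. Otherwise, by Lemma 3.2, it suffices to solve each group optimally.

Let $xy$ be an edge of a group with top level $j$, where $x\in A$ and $y\in B$. By (2.1), $d(x,y)>24h2^j$. Since blocks have diameter at most $7h2^j$, the bisector of $xy$ strictly separates $A$ from $B$.

We guess $k=\mathrm{opt}(G)\le\kappa^2$. For each fine cell $U$, we also guess the family $\mathcal S_U$ of the types of its points in an optimal solution. The number of guesses depends only on $\delta$.

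We keep a guess only if the following holds for all fine cells $U\subseteq A$ and $V\subseteq B$, and all $S\in\mathcal S_U$ and $S'\in\mathcal S_V$:

- if $U\otimes V$ consists of edges of the group, then $|S\cap S'|\geq1$ (cover version) or $|S\cap S'|=1$ (partition version);
- otherwise, $S\cap S'=\emptyset$.

For $p\in U$, let $\mathcal F_p$ consist of the supersets of the members of $\mathcal S_U$, and apply Lemma 5.4. If it succeeds, remove each point $p\in U$ from some of its pairs so that its type belongs to $\mathcal S_U$, and discard pairs with an empty side.

The pairs remain separated, and an edge $pq$ is covered exactly $|S(p)\cap S(q)|$ times. So we have a solution with at most $k$ pairs. The correct guess succeeds, and the running time is $n^{2^{O(\kappa^2)}}$. ∎

## 6. Hardness of approximation

In this section, $\varepsilon$ is part of the input.

### 6.1. From clustering to minWSPD

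A *clustering instance with $b$ clumps* consists of:

- a metric space $A$ with $m\geq2$ points and diameter at most $5$;
- a partition of $A$ into at most $b$ *clumps*, each of diameter at most $1/(2m^2)$;
- a *margin* $\gamma\in(0,1)$, with $\gamma\ge m^{-O(1)}$.

Let $\chi^-$ be the least number of sets of diameter at most $1-\gamma$ that cover $A$. Define $\chi^+$ in the same way, with diameter at most $1+\gamma$.

**Lemma 6.1.** *Fix $b$ and $L\ge2$. Given a clustering instance with $b$ clumps, one can compute in polynomial time a set $P$ and a value $\varepsilon\ge m^{-O(1)}$ such that, for both versions of minWSPD,*

$$\tbinom L2\chi^+\ \le\ \mathrm{opt}/m^4\ \le\ \tbinom L2\chi^-+Lb^2 .$$

*If $A\subset\mathbb R^3$, then $P\subset\mathbb R^3$. In general, the doubling dimension of $P$ is at most a constant times that of $A$.*

*Proof.* Let $q=m^2$, $R=\lceil\max(20q,4/\gamma)\rceil$ and $\varepsilon=R^{-L-1}$. For $j\in[L]$, *layer* $j$ consists of the $q$ planar *sites*

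$$R^j\Bigl(\tfrac{1-s^2}{1+s^2},\tfrac{2s}{1+s^2}\Bigr),\qquad s=\tfrac1q,\tfrac2q,\dots,1 .$$

They lie on the circle of radius $R^j$ and are at least $R^j/q$ apart. Any two sites, in any layers, are at least $20$ apart.

At each site of layer $j$, place a copy of $A$ scaled by $\varepsilon R^j$. Each copy has diameter at most $5/R$. In $\mathbb R^3$, translate the copy so that one of its points is the site. In the general case, define the distance between points of different copies to be the distance between their sites. Then a ball of radius less than $20$ lies in one copy, and a larger ball is covered by $O(1)$ balls of half its radius, as in the plane. This gives the bound on the dimension.

In both cases, the distance between points of different copies is within $10/R$ of the distance between their sites. For copies in layers $i<j$, all these distances therefore lie in $[(1-\gamma/2)R^j,(1+\gamma/2)R^j]$.

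*Lower bound.* We have $\nabla(P)\le3R^L$. So a side of a separated pair has diameter at most $3/R$, and lies in a single copy. Take two copies in layers $i<j$, and fix a point $x$ of the first. The pairs that cover the edges from $x$ to the second copy cover that copy by sets of diameter at most $(1+\gamma)\varepsilon R^j$. There are at least $\chi^+$ such pairs. No pair is counted for two choices of the copies, and there are $\binom L2q^2$ choices.

*Upper bound.* We build a partition WSPD.

- For two copies in layers $i<j$, partition the second into $\chi^-$ sets of diameter at most $(1-\gamma)\varepsilon R^j$. Pair each set with the whole first copy, whose diameter is at most $\varepsilon R^j/2$.
- Two copies in the same layer $j$ are at least $R^j/(2q)$ apart, and their clumps have diameter at most $\varepsilon R^j/(2q)$. Use the at most $b^2$ pairs of clumps.
- Inside each copy, use $\binom m2$ pairs of singletons.

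The last two items contribute at most $L\binom q2b^2+Lq\binom m2\le Lb^2q^2$ pairs. ∎

Consequently, suppose that it is NP-hard to distinguish $\chi^-\le k$ from $\chi^+\ge k'$, for some constants $k,k'$ and $b$. Taking $L$ large shows that every ratio below $k'/k$ is NP-hard for minWSPD.

### 6.2. Hardness in doubling metrics

**Theorem 6.2.** *There is a constant $\alpha>0$ such that, for every sufficiently large fixed $\dim$, it is NP-hard to approximate either version of minWSPD within a factor $2^{\alpha\dim}$ in metrics of doubling dimension at most $\dim$.*

*Proof.* We use the following result [FHKS02]. For some constant $\eta>0$, it is NP-hard to distinguish whether a $5$-regular graph $G$ is $3$-colorable, or every $3$-coloring leaves at least an $\eta$ fraction of its edges monochromatic. Let $G$ have $\nu$ vertices. In the second case, every proper partial $3$-coloring omits at least $\eta\nu/2$ vertices.

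Let $H$ be the Cartesian product of $G$ and a triangle. Its independent sets correspond to the proper partial $3$-colorings of $G$, and it is $3$-colorable if $G$ is. It has degree $7$, so we can compute an $8$-coloring of it.

Let $H_t$ be the graph on the $m=(3\nu)^t$ $t$-tuples of vertices of $H$, in which two tuples are adjacent if they are adjacent in some coordinate. In the first case, $H_t$ is $3^t$-colorable. In the second case, its independent sets have size at most $((1-\eta/2)\nu)^t$, so it needs at least $3^t(1-\eta/2)^{-t}$ colors. In both cases we know a coloring of $H_t$ with $b=8^t$ colors. Its classes will be the clumps.

Number the vertices $1,\dots,m$, and let $\tau=m^{-4}$. Within a clump, set $d(u,v)=\tau|u-v|$. Across clumps, set $d(u,v)=1+\tau/2$ if $u$ and $v$ are adjacent, and $d(u,v)=1-\tau/2$ otherwise.

This is a metric. Its doubling dimension is $O(t)$, because a ball of radius less than $1-\tau/2$ lies in one clump, which is a subset of a line, and there are at most $8^t$ clumps. With $\gamma=\tau/4$, both $\chi^-$ and $\chi^+$ equal the chromatic number of $H_t$. Now apply Lemma 6.1 with $t=\Theta(\dim)$. ∎

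### 6.3. Hardness in three dimensions

Lemma 6.1 calls for hard clustering instances in $\mathbb R^3$ with few clumps and a polynomial margin. We construct them from an auxiliary coloring problem.

#### 6.3.1. Background

For ordered sets $U$ and $V$, a set $E\subseteq U\times V$ is *noncrossing* if it contains no two elements $(u,v),(u',v')$ with $u<u'$ and $v>v'$.

An instance of **MatchedDeletion** consists of disjoint ordered sets $U$ and $V$, noncrossing sets $E,M\subseteq U\times V$, where $M$ is a matching, and a set $F$ of vertices not matched by $M$. We may delete at most one endpoint of each edge of $M$, and no other vertices. The question is whether this can be done so that the rest of the graph $(U\cup V,E)$ has a proper red/blue coloring in which all of $F$ is red.

**Lemma 6.3.** *MatchedDeletion is NP-hard.*

*Proof.* Planar satisfiability is NP-hard when each clause has two or three literals, and each variable occurs three times, twice with one sign and once with the other [DJP+94].

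We use two noncrossing gadgets. Their matched vertices are called *terminals*. A terminal is *lower* if it lies in $U$, and *upper* if it lies in $V$.

- An *OR gadget* is a zigzag path on eight vertices, with both ends in $F$. Any chosen inner vertices are its terminals, up to three on each side. The path has odd length, so it is colorable if and only if some terminal is deleted.
- A *fork* has vertices $f<y<f'$ in $U$ and $x<f''<x'$ in $V$, and edges $fx,\ yx,\ yf'',\ yx',\ f'x'$. The vertices $f,f',f''$ are in $F$, and $x,y,x'$ are terminals. A surviving terminal must be blue. So the fork is colorable if and only if $y$ is deleted, or both $x$ and $x'$ are deleted.

Draw the incidence graph of the formula with straight edges. Reroute the edges near each variable, with $O(1)$ bends, so that the two occurrences of equal sign leave upward and the third leaves downward. Perturb the drawing so that all vertices and bends have distinct heights. Then cut it by horizontal lines into strips, each containing one vertex or bend in its interior.

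Within a strip, the connected components of the drawing are ordered from left to right. Replace a component that contains a variable by a fork, and every other component by an OR gadget. Each gadget gets one lower terminal for each endpoint of its component on the bottom line, and one upper terminal for each endpoint on the top line.

Order $U$ and $V$ by strip, from bottom to top, and then from left to right. Each point where the drawing crosses a cutting line gives an upper terminal in the strip below and a lower terminal in the strip above. Match these two terminals in $M$. Both $E$ and $M$ are noncrossing.

Each occurrence of a variable in a clause now corresponds to a sequence of terminals $s_0,\dots,s_{2r+1}$. Here $s_0$ is in the fork, and $s_{2r+1}$ is in the gadget of the clause. The terminals $s_{2i},s_{2i+1}$ are matched, and $s_{2i-1},s_{2i}$ are the two terminals of an OR gadget.

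Given a satisfying assignment, delete the odd terminals of the true occurrences and the even terminals of the false ones. Then every gadget is colorable.

Conversely, consider a feasible deletion. If $s_{2r+1}$ is deleted, then $s_{2r}$ survives, so $s_{2r-1}$ is deleted, and so on. Hence $s_0$ survives. By the property of forks, this cannot happen for two occurrences of one variable with opposite signs. Every clause has a deleted terminal, so making the corresponding literals true satisfies the formula. ∎

**Lemma 6.4.** *For a noncrossing set $E\subseteq[N]\times[N]$, one can compute functions $f,g:[N]\to[-3N^2,3N^2]$ such that $f(i)+g(j)+ij$ is at least $\frac1{5N}$ for $(i,j)\in E$, and at most $-\frac1{5N}$ otherwise.*

*Proof.* Extend $E$ to a monotone lattice path $\Pi$ from $(1,1)$ to $(N,N)$. Each step of $\Pi$ enters one new row or one new column. So we can prescribe the values of a sum $f(i)+g(j)$ on $\Pi$ arbitrarily.

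First choose $f',g'$, with $f'(1)=0$, so that $\Phi(i,j)=f'(i)+g'(j)+ij$ vanishes on $\Pi$. Suppose that $\Pi$ steps from row $i$ to row $i+1$ in column $J_i$. Then

$$\Phi(i+1,j)-\Phi(i,j)=j-J_i .$$

The sequence $J_i$ is nondecreasing. So in each column, $\Phi$ increases by positive integers until it reaches $\Pi$, and decreases by positive integers after leaving $\Pi$. Thus $\Phi\le-1$ off $\Pi$. Also, $|f'|\le N^2$ and $|g'|\le2N^2$, with strict inequalities.

Next choose $f'',g''$, with $f''(1)=0$, so that $f''(i)+g''(j)$ equals $1$ on $E$ and $-1$ on $\Pi\setminus E$. Then $|f''|,|g''|\le2N$. The functions $f=f'+f''/(5N)$ and $g=g'+g''/(5N)$ are as required. ∎

#### 6.3.2. Reduction

**Lemma 6.5.** *For clustering instances in $\mathbb R^3$ with $17$ clumps, it is NP-hard to distinguish $\chi^-\le9$ from $\chi^+\ge10$.*

*Proof.* Take an instance of MatchedDeletion. We may assume that $N=\max(|U|,|V|)$ is large. Put $\tau=N^{-4}$ and $\Lambda=10N^2$.

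*Tracks.* Define eight ordered *tracks*, indexed modulo $8$. Let $T_0=U$ and $T_1=V$, and let $T_2,\dots,T_7$ be copies of $M$. Define noncrossing sets $E_e\subseteq T_e\times T_{e+1}$ as follows. Let $E_0=E$. Each edge $uv\in M$, with $u\in U$, contributes a path that starts at $v$, visits the six copies of $uv$ in order, and ends at $u$. These paths form $E_1,\dots,E_7$. Let $f_e,g_e$ be the functions that Lemma 6.4 gives for $E_e$.

*Placing the tracks.* Let $p_0,\dots,p_7$ be the vertices of a regular octagon with unit sides in the $xy$-plane, in counterclockwise order, with $p_0=(-\frac12,0)$ and $p_1=(\frac12,0)$. For the $i$th element of $T_e$, define $\xi\in\mathbb R^2$ by

$$\langle\xi,\,p_{e+1}-p_e\rangle=\tfrac{i^2}2-f_e(i),\qquad\langle\xi,\,p_{e-1}-p_e\rangle=\tfrac{i^2}2-g_{e-1}(i).$$

The two unit vectors make an angle of $135^\circ$, so $\|\xi\|\le3.5N^2/\cos67.5^\circ\le\Lambda$.

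Let $\mu=40\Lambda$ for the vertices of $F$, let $\mu=20\Lambda$ for the other unmatched vertices of $U\cup V$, and let $\mu=0$ for all other elements. Place the element at

$$\bigl(\,p_e+\tau^2(\xi+(0,\mu)),\ \ (-1)^e\tau i\,\bigr)\in\mathbb R^3 .$$

Let $x$ be the $i$th point of $T_e$, and let $x'$ be the $j$th point of $T_{e+1}$. Assume that $e=0$, or that both points have $\mu=0$. Since $p_1-p_0$ is horizontal, $\mu$ does not affect the term of order $\tau^2$ in their squared distance. Expanding, we get

$$\|x-x'\|^2=1+2\tau^2\bigl(f_e(i)+g_e(j)+ij\bigr)+O(\tau^4\Lambda^2). \tag{6.1}$$

*Anchors.* Let $q_e$ be the apex of the equilateral triangle erected outward on the side $p_ep_{e+1}$. Let $n_e$ be the inward unit normal of this side. We add nine *anchors* in the $xy$-plane:

$$a_*=(0,\tfrac12),\qquad a_e=q_e+\nu_e\tau^2n_e\quad(e=0,\dots,7),$$

where $\nu_0=30\Lambda$, and $\nu_e=2\Lambda$ for $e\neq0$.

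Let $x$ be the $i$th point of a track located at an endpoint $p$ of the side $p_ep_{e+1}$. Then

$$\|x-a_e\|^2=1+\tau^2\Bigl(2\langle p-q_e,\xi\rangle+i^2+2\mu\,(p-q_e)_y-\sqrt3\,\nu_e\Bigr)+O(\tau^4\Lambda^2). \tag{6.2}$$

The first two terms in the parentheses sum to at most $3\Lambda$ in absolute value. If $\mu>0$, then $e\in\{7,0,1\}$. In that case, $2(p-q_e)_y$ equals $\sqrt3$ for $e=0$, and equals $2\sin15^\circ>\frac12$ for $e\in\{1,7\}$.

So the expression in the parentheses has absolute value at least $0.4\Lambda$. For $e\neq0$, it is negative exactly when $\mu=0$. For $e=0$, it is negative exactly when $\mu\le20\Lambda$.

*Distances.* Let $\gamma=\tau^2/(20N)$. Move each point by at most $\gamma/2$ to a point with rational coordinates of polynomial bit length. Call two points *near* if their distance is at most $1-\gamma$, and *far* if it exceeds $1+\gamma$. The error terms in (6.1) and (6.2) are $o(\gamma)$. Together with Appendix A, this gives the following facts.

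1. The nine anchors are pairwise far, and any two points of one track are near.
2. A point of $T_e$ is near $a_{e-1}$ and $a_e$, and also near $a_*$ if $e\in\{0,1\}$. There are two exceptions: a vertex of $F$ is near only $a_*$, and any other unmatched vertex of $U\cup V$ is near only $a_*$ and $a_0$. Every track point is far from all its remaining anchors.
3. If two points of different tracks are near a common anchor, then they lie in consecutive tracks $T_e,T_{e+1}$. They are far if $E_e$ joins them, and near otherwise.

The eight tracks and the nine anchors are the $17$ clumps. Each clump has diameter $O(N^{-3})$, and $N\le m\le8N+9$. So this is a clustering instance.

*Correctness.* Suppose that the points can be partitioned into nine sets of diameter at most $1+\gamma$. Each set contains exactly one anchor. Color the vertices of $U\cup V$ that are with $a_*$ red, color those with $a_0$ blue, and delete the others. By facts 2 and 3, the coloring is proper, $F$ is red, and only matched vertices are deleted.

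Consider $uv\in M$, and suppose that $v$ is deleted. Then $v$ is with $a_1$. The copy of $uv$ in $T_2$ is far from $v$, so it is with $a_2$. Continuing in this way, the copy in $T_7$ is with $a_7$. So $u$ is not with $a_7$, and it is not deleted. The deletion is therefore feasible.

Conversely, take a feasible deletion and coloring. Put the red vertices with $a_*$, and the blue vertices with $a_0$. Put the deleted vertices of $V$ with $a_1$, and those of $U$ with $a_7$. For $uv\in M$ and $2\le e\le7$, put the copy of $uv$ in $T_e$ with $a_e$ if $v$ is deleted, and with $a_{e-1}$ otherwise. By facts 1–3, any two points in the same set are near. Thus $\chi^-\le9$. ∎

#### 6.3.3. The result

**Theorem 6.6.** *For every $d\ge3$, it is NP-hard to approximate either version of minWSPD in $\mathbb R^d$ within any fixed factor smaller than $10/9$, even when $\varepsilon\ge n^{-O(1)}$. Under ETH, there is a constant $\zeta>0$ such that no $1.1$-approximation in $\mathbb R^3$ runs in time $2^{\varepsilon^{-\zeta}}n^{O(1)}$.*

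*Proof.* The first claim follows from Lemmas 6.1 and 6.5. In the resulting reduction from 3SAT, both $n$ and $1/\varepsilon$ are polynomial in the size of the formula. For small enough $\zeta$, the stated running time would therefore be subexponential in that size. ∎

## 7. Conclusions

Assuming $\mathrm P\ne\mathrm{NP}$, minWSPD in $\mathbb R^d$ with $\varepsilon$ in the input has a PTAS exactly when $d\le2$. With $\varepsilon$ fixed, it has a PTAS in every fixed dimension. With $\varepsilon$ in the input, the best ratio in doubling metrics is $2^{\Theta(\dim)}$.

Several questions remain open. The exponents of our schemes grow very quickly with $1/\delta$, and we do not know whether a running time of $f(\delta)\,n^{O(1)}$ is possible for fixed $\varepsilon$ and dimension. In $\mathbb R^d$, a gap remains between the ratios $10/9$ and $2^{O(d)}$. Finally, we do not settle the complexity of computing the exact optimum on the line, which was asked in [BCH+26], or in fixed dimension with fixed $\varepsilon$.

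## Appendix A. Routine calculations

Every point constructed in Lemma 6.5 lies within $O(N^{-3})$ of one of the $17$ positions $p_0,\dots,p_7$, $q_0,\dots,q_7$ and $a_*$. The octagon has center $o\approx(0,1.207)$, and

$$p_2\approx(1.207,\,0.707),\qquad q_0\approx(0,\,-0.866),\qquad q_1=p_1+(\cos15^\circ,\,-\sin15^\circ).$$

By symmetry, the following cases account for all the distances between these positions.

- Consecutive vertices of the octagon are at distance $1$. Nonconsecutive vertices are more than $1.84$ apart.
- The point $q_e$ is at distance $1$ from $p_e$ and $p_{e+1}$, and more than $1.98$ from every other vertex.
- Each $q_e$ is at distance approximately $2.073$ from $o$. So any two of them are more than $1.58$ apart, and all $17$ positions lie in a disk of diameter $4.2$.
- The point $a_*$ is within $0.71$ of $p_0$, $p_1$ and $o$. It is more than $1.22$ from every other vertex, and more than $1.36$ from every $q_e$.

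Thus the only distances in $[0.8,1.2]$ are the unit distances from $p_e$ to $p_{e+1}$, and from $q_e$ to $p_e$ and $p_{e+1}$. These are the cases treated by (6.1) and (6.2).
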